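\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\Sch}{\mathcal{C}}
\newcommand{\Core}{\mathcal{D}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Sums and products of sectorial operators]
{Sums and products of sectorial operators without bounded imaginary powers}
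\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 47A60; Secondary 47A62 47B10 47B44 47D03}

\keywords{Sectorial operator, Dore--Venni theorem, maximal regularity, joint functional calculus, accretive operator, Sylvester equation}


\begin{abstract}
Let $A$ and $B$ be doubly commuting sectorial operators on a Hilbert space whose angles add up to less than $\pi$, and let $M(A)=\sup_{s>0}\|(1+sA)^{-1}\|$. We prove that $A+B$ is closed, and the closure of $AB$ is sectorial, whenever $M(A)^{-2}+M(B)^{-2}>1$. Neither operator needs to have bounded imaginary powers. The condition is sharp, and it has an exact converse for each fixed $A$ of angle at most $\pi/2$. We also find the corresponding sharp condition for the Sylvester equation in every reflexive Schatten class.
\end{abstract}

\maketitle

\section{Introduction}

Many evolution equations and boundary value problems take the form $Ax+Bx=y$, where $A$ and $B$ are sectorial operators acting in different variables. Maximal regularity for such an equation amounts to the estimate
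\begin{equation}\label{regular}
\|Ax\|+\|Bx\|\le C\|Ax+Bx\|,\qquad x\in\dom(A)\cap\dom(B).
\end{equation}
We call the pair $(A,B)$ {\em regular} when \eqref{regular} holds. The sum of a regular pair is closed. Suppose that $A$ and $B$ commute, that their angles satisfy $\omega(A)+\omega(B)<\pi$, and that one of them is invertible. Then the closure of $A+B$ is invertible, by a theorem of Da Prato and Grisvard \cite{DPG}, and so regularity is equivalent to closedness of the sum. Baillon and Cl\'ement \cite{BC} showed that it can fail, even on a Hilbert space. In that setting the basic positive result is the following theorem of Dore--Venni type.

\begin{theorem}\label{DV}\cite{DV}, \cite{KW}.
Let $A$ and $B$ be commuting sectorial operators on a Hilbert space, with $\omega(A)+\omega(B)<\pi$. If $A$ has bounded imaginary powers, then $(A,B)$ is regular.
\end{theorem}

The assumption on $A$ is equivalent to boundedness of its $H^\infty$-calculus \cite{McI}, and to similarity of some fractional power of $A$ to an accretive operator \cite{LM}. The versions for Banach spaces in \cite{DV}, \cite{PS}, \cite{LLL} and \cite{KW} likewise require bounded imaginary powers or a bounded $H^\infty$-calculus, for one operator or for both. Batty, Gomilko and Tomilov \cite{BGT} dispensed with such requirements for sums and products of certain functions $f(A)$ and $g(A)$ of a single operator. For two independent operators the Besov calculus of \cite{BGKT} does not need them either, but it does not contain the function $z/(z+w)$ which governs \eqref{regular}. This leaves the question of which property of $A$ is really responsible for Theorem \ref{DV}.

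We answer this question for operators acting in different variables. The answer involves only the constant
\[
M(A):=\sup_{s>0}\|(1+sA)^{-1}\|
\]
from the definition of sectoriality. We show that, for doubly commuting operators, the assumption of bounded imaginary powers can be replaced by
\begin{equation}\label{main}
\frac1{M(A)^2}+\frac1{M(B)^2}>1,
\end{equation}
and that the closure of $AB$ is then sectorial as well (Theorem \ref{sum}). An accretive operator has $M(A)=1$, so that \eqref{main} holds for every $B$; this is the classical situation. However \eqref{main} also holds, for instance, whenever $M(A)<\sqrt2$ and $M(B)<\sqrt2$, and then both operators may have unbounded imaginary powers. For the Sylvester operator $Y\mapsto AY+YB$ on the Schatten class $\Sch_p$, where $1<p<\infty$, the same theorem holds under the condition
\begin{equation}\label{mainp}
\arccos\frac1{M(A)}+\arccos\frac1{M(B)}<\gamma_p:=\pi\min\Big(\frac1p,\,1-\frac1p\Big).
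\end{equation}
For $p=2$ this is \eqref{main}.

Closedness can fail at every point where equality holds in \eqref{mainp} (Theorem \ref{sharp}). More importantly, \eqref{main} is the exact condition for each individual operator $A$ with $\omega(A)\le\pi/2$, once $M(A)$ is replaced by its infimum $m(A)$ over all similarities (Theorem \ref{converse}). In particular, such an operator forms a regular pair with every $B$ of angle less than $\pi/2$ acting in a second variable if and only if $m(A)=1$. This does not force $A$ to have bounded imaginary powers (Example \ref{MY}). By contrast, if $B$ is merely required to commute with $A$, then a bounded $H^\infty$-calculus is necessary (Proposition \ref{commuting}).

The proofs start from the fact that every sectorial operator on a Hilbert space has the form $S^{-1}Z$, where $Z$ is accretive and $\|S-1\|\le(1-M(A)^{-2})^{1/2}$ (Theorem \ref{factor}). This leads to sectoriality of a small power of the product. An abstract result on the joint holomorphic calculus (Theorem \ref{abstract}) then restores the full power and the correct angle.

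\subsection*{Preliminaries}
All spaces are complex and non-zero, $X$ denotes a Banach space, and $H$ and $K$ denote Hilbert spaces. We write $\Sigma_\omega=\{z\ne0:|\arg z|<\omega\}$. In this paper a {\em sectorial} operator is a closed injective operator $A$, with dense domain and dense range, such that $1+sA$ is invertible for all $s>0$ and $M(A)<\infty$. Its {\em angle} $\omega(A)$ is the infimum of those $\omega\in(0,\pi)$ for which $(1+\lambda A)^{-1}$ exists and is uniformly bounded for $\lambda\in\Sigma_{\pi-\omega}$. We use the holomorphic calculus and fractional powers as in \cite{Ha}. Since $M(A)\ge1$, we may put
\[
\theta(A):=\arccos\frac1{M(A)}\in[0,\pi/2).
\]

Two sectorial operators {\em commute} if their resolvents commute. For $A$ on $H$, let $W^*(A)$ be the von Neumann algebra generated by $(1+A)^{-1}$. It contains every bounded operator of the form $f(A)$. We say that $A$ and $B$ {\em doubly commute} if $(1+A)^{-1}$ commutes with $(1+B)^{-1}$ and with its adjoint, so that $W^*(A)$ and $W^*(B)$ commute. An operator $T$ on $H$ is {\em $\alpha$-accretive} if $|\arg\ip{Tx}{x}|\le\alpha$ whenever $x\in\dom(T)$ and $\ip{Tx}{x}\ne0$. It is {\em accretive} if this holds with $\alpha=\pi/2$.

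Let $A$ and $B$ be sectorial on $H$ and $K$, and let $1<p<\infty$. On the Schatten class $\Sch_p(K,H)$, with norm $\|\cdot\|_p$, we consider the multiplication operators $L_AY=AY$ and $R_BY=\overline{YB}$ with their natural domains (see \cite{JLX}). Thus
\[
(1+sL_A)^{-1}Y=(1+sA)^{-1}Y,\qquad (1+sR_B)^{-1}Y=Y(1+sB)^{-1}.
\]
They are commuting sectorial operators of angles $\omega(A)$ and $\omega(B)$. For $p=2$, the space is a Hilbert tensor product and $L_A+R_B$ is the sum $A\otimes1+1\otimes B^{\mathsf T}$.

\section{Factorisation of sectorial operators}

Products of two accretive operators are a familiar source of sectorial operators (see \cite{MY}, \cite{AMN}). The next theorem shows that on a Hilbert space there are no others, and it gives the exact constant. A qualitative statement for matrices goes back to Ballantine and Johnson \cite{BJ}, and the form of (iii) is suggested by the Helson--Szeg\H{o} theorem \cite{HS}. The proof adapts the variational approach of Willems \cite{Wi} to the Kalman--Yakubovich--Popov lemma.

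\begin{theorem}\label{factor}
Let $A$ be a sectorial operator on $H$, and let $0\le\alpha<\pi/2$. The following are equivalent.
\begin{enumerate}[\rm(i)]
\item $\theta(A)\le\alpha$.
\item $\re\ip{Ax}{x}\ge-\sin\alpha\,\|Ax\|\,\|x\|$ for all $x\in\dom(A)$.
\item There exists $S\in\Lin(H)$ such that $\|S-1\|\le\sin\alpha$ and $SA$ is accretive.
\end{enumerate}
Moreover, $S$ can be chosen in $W^*(A)$.
\end{theorem}

\begin{proof}
Statement (i) says that $\|x+sAx\|\ge\cos\alpha\,\|x\|$ for $s>0$ and $x\in\dom(A)$. This is automatic if $\re\ip{Ax}{x}\ge0$. Otherwise
\[
\min_{s>0}\|x+sAx\|^2=\|x\|^2-\frac{(\re\ip{Ax}{x})^2}{\|Ax\|^2}.
\]
Hence (i) and (ii) are equivalent. It is clear that (iii) implies (ii).

Assume (ii). Put $\kappa=\sin\alpha$, and let $D$ be the Hilbert space $\dom(A)$ with the graph norm. For an interval $I$ and a function $u$ in the Sobolev space $H^2(I;D)$, let
\[
Q_I(u)=\int_I\big(\kappa\|Au\|^2+2\re\ip{Au'}{u'}+\kappa\|u''\|^2\big)\,dt.
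\]
By Plancherel's theorem and (ii),
\[
Q_\R(u)\ge\kappa\int_\R\big(\|A\hat u(\xi)\|-\xi^2\|\hat u(\xi)\|\big)^2\,d\xi\ge0 .
\]
For $a,b\in D$ define
\[
V(a,b)=\inf\big\{Q_{(0,\infty)}(u):u(0)=a,\ u'(0)=b\big\}.
\]
Fix $\rho\in C_c^\infty(\R)$ which equals $1$ near $0$, and extend each $u$ to $t<0$ by $\rho(t)(u(0)+tu'(0))$. Then $Q_\R$ becomes a bounded non-negative quadratic form on $H^2((0,\infty);D)$. Its infimum over the functions with given data $(a,b)$ is the square of a quotient seminorm, so it is a bounded quadratic form in $(a,b)$. This infimum differs from $V(a,b)$ by $Q_{(-\infty,0)}(\rho(t)(a+tb))$. Hence $V$ is a bounded quadratic form on $D\times D$. Let $V[\cdot,\cdot]$ be the associated Hermitian form.

Let $a,b,c\in D$ and $u(t)=a+tb+t^2c/2$. By following $u$ on $(0,h)$ and then continuing arbitrarily, we see that
\[
V(a,b)\le Q_{(0,h)}(u)+V(u(h),u'(h)),\qquad h>0.
\]
Differentiating at $h=0$ gives
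\begin{equation}\label{dissip}
\kappa\|Aa\|^2+2\re\ip{Ab}{b}+\kappa\|c\|^2+2\re V[(a,b),(b,c)]\ge0 .
\end{equation}
Put $v(a,c)=V[(a,0),(0,c)]$. Taking $b=0$ in \eqref{dissip} and multiplying $a$ by arbitrary scalars, we find that $|v(a,c)|\le\kappa\|Aa\|\,\|c\|$. Since $A$ has dense domain and range, there is a unique $W\in\Lin(H)$ such that $v(a,c)=\ip{WAa}{c}$, and $\|W\|\le\kappa$. Taking $a=c=0$ in \eqref{dissip} gives
\[
\re\ip{Ab}{b}+\re\ip{WAb}{b}\ge0 .
\]
So (iii) holds with $S=1+W$.

A unitary operator $U$ which commutes with $(1+A)^{-1}$ preserves $D$ and the forms $Q_I$. Therefore it preserves $v$, and so $U^*WU=W$. By the bicommutant theorem, $W\in W^*(A)$.
\end{proof}

The operator $S$ in (iii) is $\alpha$-accretive, and $\re S\ge1-\sin\alpha$. The symmetry of (ii) shows that
\begin{equation}\label{inverse}
\theta(A^{-1})=\theta(A).
\end{equation}
The angle of accretivity of $SA$ may be $\pi/2$, but it can be brought close to $\alpha$ by taking a small power of $A$.

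\begin{lemma}\label{powers}
Let $A$, $\alpha$ and $S$ be as in Theorem \ref{factor}{\rm(iii)}, and let $0<\varepsilon<1$. Then $SA^\varepsilon$ is $\big(\alpha+\varepsilon(\pi/2-\alpha)\big)$-accretive. In particular, $\theta(A^\varepsilon)\le\theta(A)$.
\end{lemma}

\begin{proof}
Since $\|(s+A)^{-1}\|\le(s\cos\alpha)^{-1}$ for $s>0$, a Neumann series shows that $\omega(A)\le\pi/2+\alpha$. Let $|\chi|<\pi/2-\alpha$ and $x\in\dom(A)$. Balakrishnan's formula for the sectorial operator $e^{-i\chi}A$ reads
\[
e^{-i\varepsilon\chi}A^\varepsilon x=\frac{\sin\pi\varepsilon}{\pi}\int_0^\infty t^{\varepsilon-1}Ay_t\,dt,
\qquad y_t=(te^{i\chi}+A)^{-1}x .
\]
We have
\[
e^{i\chi}\ip{SAy_t}{x}=t\ip{SAy_t}{y_t}+e^{i\chi}\ip{SAy_t}{Ay_t},
\]
and both terms on the right have non-negative real part. Hence
\[
\re\big(e^{i(1-\varepsilon)\chi}\ip{SA^\varepsilon x}{x}\big)\ge0,\qquad|\chi|<\pi/2-\alpha .
\]
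This proves the first claim, because $\dom(A)$ is a core for $A^\varepsilon$. The second claim follows from Theorem \ref{factor}.
\end{proof}

The following standard construction will supply our examples.

\begin{lemma}\label{model}
Let $N$ be a positive, injective, self-adjoint operator on $H$, and let $\|S-1\|\le\sin\alpha$, where $0\le\alpha<\pi/2$. Then $A=S^{-1}N$ is sectorial, $\omega(A)\le\alpha$ and $\theta(A)\le\alpha$.
\end{lemma}

\begin{proof}
Let $\alpha<\alpha'<\pi/2$ and $\lambda\in\Sigma_{\pi-\alpha'}$. Choose $\chi$ with $|\chi|\le\pi/2-\alpha'$ and $\re(e^{i\chi}\lambda)\ge0$. Then $e^{i\chi}\lambda N$ is maximal accretive and $\re(e^{i\chi}S)\ge\sin\alpha'-\sin\alpha>0$. So $(1+\lambda A)^{-1}=(S+\lambda N)^{-1}S$ exists and is uniformly bounded. The estimate for $\theta(A)$ follows from Theorem \ref{factor}.
\end{proof}

\section{Joint holomorphic calculus}

\subsection{Extended joint calculus}\label{joint}
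Let $A$ and $B$ be commuting sectorial operators on $X$, and let $\omega(A)<\phi<\pi$ and $\omega(B)<\psi<\pi$. We recall the joint calculus of \cite{LLL}. Put $e(z,w)=zw(1+z)^{-2}(1+w)^{-2}$. If $f$ is holomorphic on $\Sigma_\phi\times\Sigma_\psi$ and $|f|\le C|e|^s$ for some $s>0$, then
\begin{equation}\label{Cauchy}
f(A,B)=\frac1{(2\pi i)^2}\int_\Gamma\int_{\Gamma'}f(z,w)(z-A)^{-1}(w-B)^{-1}\,dw\,dz,
\end{equation}
where $\Gamma$ and $\Gamma'$ are the boundaries of slightly smaller sectors. The operator $e(A,B)$ is injective and has dense range. With the powers of $e$ as regularisers (see \cite[Section 2.1]{BGT}, \cite[Chapter 1]{Ha}), one obtains a closed operator $f(A,B)$ whenever $|f|\le C|e|^{-n}$ for some $n$. This calculus is consistent with the calculi of $A$ and $B$, and it has the following properties.

\begin{enumerate}[\rm(a)]
\item The space $\Core=\bigcap_n\ran(e(A,B)^n)$ is dense, by the abstract Mittag-Leffler theorem. Each $f(A,B)$ maps $\Core$ into itself, and $f\mapsto f(A,B)|_\Core$ is an algebra homomorphism. Being closed, $f(A,B)$ belongs to $\Lin(X)$ as soon as it is bounded on $\Core$. The same statements hold for the calculus of a single operator.
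\item If $f$ is bounded and $x=e(A,B)y$, then $f(A,B)x=(ef)(A,B)y$ is given by an absolutely convergent integral of the form \eqref{Cauchy}. This justifies differentiation and integration with respect to parameters below.
\item The operator $(zw)(A,B)$ is the closure of $AB$, and also of $BA$. This is an instance of \cite[Proposition 2.3]{BGT}.
\item Let $\phi+\psi<\pi$ and $g(z,w)=z/(z+w)$. Then $(A,B)$ is regular if and only if $g(A,B)$ is bounded. Indeed, $g(A,B)(A+B)\subset A$, and $A+B$ maps $\Core$ onto $\Core$ by (a).
\end{enumerate}

We shall perturb $A$ by factors $e^{h}(A)$. Although these factors may be unbounded, they have little effect on the constant $M$.

\begin{lemma}\label{perturb}
Let $\omega(A)<\phi<\pi$ and $0<r\le1$. There is a constant $C$ with the following property. If $h\in H^\infty(\Sigma_\phi)$, $\|h\|_\infty\le(\pi-\phi)/2$ and $F(z)=z^re^{h(z)}$, then $F(A)$ is sectorial and
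\[
M(F(A))\le M(A^r)+C\|h\|_\infty,\qquad\omega(F(A))\le r\phi+\|h\|_\infty .
\]
\end{lemma}

\begin{proof}
Both $F$ and $1/F$ are regularisable, so $F(A)$ is injective with dense domain and range. Let $r\phi+\|h\|_\infty<\nu\le\pi$ and $|\arg\lambda|\le\pi-\nu$. For $z\in\Sigma_\phi$, the arguments of $\lambda F(z)$ and $\lambda z^r$ stay away from $\pm\pi$. Hence
\[
\left|\frac1{1+\lambda F(z)}-\frac1{1+\lambda z^r}\right|
\le C\|h\|_\infty\frac{|\lambda|\,|z|^r}{(1+|\lambda|\,|z|^r)^2}.
\]
Here $C$ is independent of $\lambda$, and for $\nu=\pi$ it is also independent of $h$. The integral of the last fraction along a ray, with respect to $|dz|/|z|$, equals $1/r$. The Cauchy integral therefore shows that $(1+\lambda F)^{-1}(A)$ is bounded, and that it differs from $(1+\lambda A^r)^{-1}$ by at most $C\|h\|_\infty$ in norm. Both estimates follow.
\end{proof}

\subsection{Sectoriality of products in the joint calculus}
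The proof of Dore and Venni \cite{DV} represents a resolvent as an integral of imaginary powers. We use the same idea. In our situation the imaginary powers are unbounded, but they become bounded after multiplication by a suitable function of $AB$.

\begin{theorem}\label{abstract}
Let $A$, $B$, $\phi$ and $\psi$ be as in Section \ref{joint}, with $\phi+\psi<\pi$. Assume that there exist $\eta,\delta\in(0,1/3]$ and $C_0$ such that $\|f(A,B)\|\le C_0$ for all functions
\begin{equation}\label{family}
f(z,w)=\frac1{1+t\,(zw)^\eta e^{h(z)+k(w)}},
\end{equation}
where $t>0$, and $h\in H^\infty(\Sigma_\phi)$ and $k\in H^\infty(\Sigma_\psi)$ have norms at most $\delta$. Then $\overline{AB}$ is sectorial of angle at most $\phi+\psi$.
\end{theorem}

\begin{proof}
Let $v(\zeta)=\zeta^\eta(1+\zeta^\eta)^{-2}$, and put $v_\rho(z,w)=v(\rho zw)$ for $\rho>0$. Take $h\in H^\infty(\Sigma_\phi)$ with $\|h\|_\infty\le1$. For $\mu\in\C$ with $|\mu|\le\delta$, let
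\[
f_\mu(z,w)=\big(1+(\rho zw)^\eta e^{\mu h(z)}\big)^{-1}.
\]
If $x\in\Core$, then $\mu\mapsto f_\mu(A,B)x$ is holomorphic, it is bounded by $C_0\|x\|$, and its derivative at $0$ is $-(hv_\rho)(A,B)x$. By Cauchy's inequality,
\[
\|(hv_\rho)(A,B)\|\le C_0/\delta .
\]
The same estimate holds for functions of $w$. Applying these two estimates to multiples of $z^{is}$ and $w^{is}$, and taking the product, we obtain
\begin{equation}\label{localBIP}
\big\|\big((zw)^{is}v_\rho^2\big)(A,B)\big\|\le(C_0/\delta)^2e^{(\phi+\psi)|s|},\qquad s\in\R,\ \rho>0 .
\end{equation}

Let $q(x)=10x^3-15x^4+6x^5$, so that $q$ has a triple zero at $0$ and $1-q$ has a triple zero at $1$. Fix $\nu$ and $\nu'$ with $\phi+\psi<\nu'<\nu<\pi$. For $|\chi|\le\pi-\nu$ define
\[
\Phi_\chi(\zeta)=\frac1{v(\zeta)^2}\left(\frac1{1+e^{i\chi}\zeta}-q\Big(\frac1{1+\zeta^\eta}\Big)\right),\qquad\zeta\in\Sigma_\nu .
\]
Since $3\eta\le1$, we have
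\[
|\Phi_\chi(\zeta)|\le C\min(|\zeta|^\eta,|\zeta|^{-\eta}),\qquad|\arg\zeta|\le\nu',
\]
uniformly in $\chi$. Fourier inversion in the variable $\log\zeta$, with a shift of the line of integration, gives
\[
\Phi_\chi(\zeta)=\int_\R a_\chi(s)\zeta^{is}\,ds\quad(\zeta\in\Sigma_{\nu'}),
\qquad|a_\chi(s)|\le Ce^{-\nu'|s|}.
\]
Thus, for $\lambda=\rho e^{i\chi}$,
\[
\frac1{1+\lambda zw}=q\big(f_0(z,w)\big)+\int_\R a_\chi(s)\rho^{is}(zw)^{is}v_\rho(z,w)^2\,ds .
\]
By \eqref{localBIP} and the estimate $\|f_0(A,B)\|\le C_0$, the operators $(1+\lambda zw)^{-1}(A,B)$ are uniformly bounded for $|\arg\lambda|\le\pi-\nu$. They are the inverses of $1+\lambda\overline{AB}$. Moreover $\overline{AB}$ is injective with dense domain and range, because $1/(zw)$ is regularisable. Since $\nu>\phi+\psi$ was arbitrary, the proof is complete.
\end{proof}

\section{Sums and products on Hilbert spaces and Schatten classes}

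We treat two settings together.
\begin{enumerate}
\item[(H)] The space $X$ is a Hilbert space, and $A$ and $B$ are doubly commuting sectorial operators on $X$. We put $p=2$, $\bA=A$, $\bB=B$, and $T\odot T'=TT'$ for $T\in W^*(A)$ and $T'\in W^*(B)$.
\item[(S)] The operators $A$ and $B$ are sectorial on $H$ and $K$, and $X=\Sch_p(K,H)$ where $1<p<\infty$. We put $\bA=L_A$, $\bB=R_B$, and $(T\odot T')Y=TYT'$.
\end{enumerate}
In either setting, if $f(A)$ and $g(B)$ are bounded, then the joint calculus of $(\bA,\bB)$ sends $f(z)g(w)$ to $f(A)\odot g(B)$. The number $\gamma_p\le\pi/2$ was defined in \eqref{mainp}.

\subsection{An estimate for small powers}
The following inequality for matrices is needed only in setting (S). It uses Matsaev's theorem that triangular truncations are bounded on $\Sch_q$ for $1<q<\infty$, with a bound depending only on $q$ \cite[Chapter III]{GK}.

\begin{lemma}\label{matrix}
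Let $1<p<\infty$, $c>0$, and $\alpha_1,\alpha_2>0$ with $\gamma:=\alpha_1+\alpha_2<\gamma_p$. For $j=1,2$, let $S_j$ and $Z_j$ be $\alpha_j$-accretive operators on a finite-dimensional Hilbert space $K_j$, with $\re S_j\ge c$. Then
\[
\|Y\|_p\le C\|S_1YS_2+Z_1YZ_2\|_p,\qquad Y\in\Sch_p(K_2,K_1),
\]
where $C$ depends only on $p$, $c$ and $\gamma$.
\end{lemma}

\begin{proof}
By approximation we may assume that $\re Z_j$ is positive definite. Any $\alpha_j$-accretive matrix $T$ with $G=\re T$ positive definite can be written as $G^{1/2}(1+iL)G^{1/2}$, where $L=L^*$ and $\|L\|\le\tan\alpha_j$. Put $\Theta=\arctan L$ and $Q=(1+L^2)^{1/4}G^{1/2}$. Then
\[
T=Q^*e^{i\Theta}Q,\qquad\|\Theta\|\le\alpha_j,\qquad Q^*Q\ge\re T .
\]
Define $T(\zeta)=Q^*e^{i\zeta\Theta}Q$ for $\zeta\in\C$, and consider the entire function
\[
\Psi_\zeta(Y)=S_1(\zeta)YS_2(\zeta)+Z_1(\zeta)YZ_2(\zeta).
\]
We have to estimate $\Psi_1^{-1}$. Choose $\ell$ with $\pi/(2\gamma_p)<\ell<\pi/(2\gamma)$, and note that $\ell>1$.

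Let $0\le\re\zeta\le\ell$, and let $T_j=Q_j^*e^{i\Theta_j}Q_j$ be as above. In the inner product of $\Sch_2$,
\[
\ip{T_1(\zeta)YT_2(\zeta)}{Y}=\ip{e^{i\zeta\Theta_1}Y'e^{i\zeta\Theta_2}}{Y'},\qquad Y'=Q_1YQ_2^* .
\]
On diagonalising $\Theta_1$ and $\Theta_2$, we see that the real part of this expression is at least $\cos(\ell\gamma)e^{-\gamma|\im\zeta|}\|Y'\|_2^2$. We apply this to both terms of $\Psi_\zeta$. It follows that $\Psi_\zeta$ is invertible and
\begin{equation}\label{two}
\|\Psi_\zeta^{-1}\|_{\Lin(\Sch_2)}\le\frac{e^{\gamma|\im\zeta|}}{c^2\cos(\ell\gamma)},\qquad0\le\re\zeta\le\ell .
\end{equation}
This settles the case $p=2$.

If $\re\zeta=0$, then all four matrices are positive definite, and $S_j(\zeta)\ge ce^{-\alpha_j|\im\zeta|}$. Put $G_j=S_j(\zeta)^{1/2}$ and $P_j=G_j^{-1}Z_j(\zeta)G_j^{-1}$. Then
\[
\Psi_\zeta(Y)=G_1(Y'+P_1Y'P_2)G_2,\qquad Y'=G_1YG_2 .
\]
In eigenbases of $P_1$ and $P_2$, with eigenvalues $a_m$ and $b_n$, the inverse of the map $Y'\mapsto Y'+P_1Y'P_2$ multiplies the entries of a matrix by
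\[
\frac1{1+a_mb_n}=\int_0^\infty\mathbf 1_{\{a_mb_n<s\}}\,\frac{ds}{(1+s)^2}.
\]
This is an average of triangular truncations. Hence, for $1<q<\infty$,
\begin{equation}\label{queue}
\|\Psi_\zeta^{-1}\|_{\Lin(\Sch_q)}\le C_q\,c^{-2}e^{\gamma|\im\zeta|},\qquad\re\zeta=0 .
\end{equation}
Since $1/(2\ell)<\min(1/p,1-1/p)$, there exists $q\in(1,\infty)$ such that
\[
\frac1p=\Big(1-\frac1\ell\Big)\frac1q+\frac1{2\ell}.
\]
The result follows from \eqref{two} and \eqref{queue} by Stein interpolation, applied to $e^{\zeta^2}\Psi_\zeta^{-1}$ on the strip $0\le\re\zeta\le\ell$.
\end{proof}

\begin{proposition}\label{small}
Let $\alpha,\beta>0$ with $\alpha+\beta<\gamma_p$. There exist $\varepsilon\in(0,1/3]$ and $C$, depending only on $\alpha$, $\beta$ and $p$, with the following property. In setting {\rm(H)} or {\rm(S)}, assume that $\theta(A)\le\alpha$ and $\theta(B)\le\beta$, and put
\[
R=(1+A)^{-1},\quad E=A^\varepsilon R,\quad R'=(1+B)^{-1},\quad E'=B^\varepsilon R'.
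\]
Then
\begin{equation}\label{key}
\|(R\odot R')y\|\le C\|(R\odot R')y+t(E\odot E')y\|,\qquad y\in X,\ t>0 .
\end{equation}
\end{proposition}

\begin{proof}
Choose $\varepsilon\in(0,1/3]$ so that $\alpha_1=\alpha+\varepsilon\pi/2$ and $\alpha_2=\beta+\varepsilon\pi/2$ satisfy $\gamma:=\alpha_1+\alpha_2<\gamma_p$. Let $c=1-\max(\sin\alpha,\sin\beta)$ and $x=(R\odot R')y$. Take $S\in W^*(A)$ as in Theorem \ref{factor}. Then $\|S\|\le2$ and $\re S\ge c$, and both $S$ and $SA^\varepsilon$ are $\alpha_1$-accretive by Lemma \ref{powers}.

Consider setting (H) first. If $T\in W^*(A)$ is $\alpha_1$-accretive, then
\[
T=e^{i\alpha_1}P_++e^{-i\alpha_1}P_-,\qquad
P_\pm=\frac12\Big(\frac{\re T}{\cos\alpha_1}\pm\frac{\im T}{\sin\alpha_1}\Big)\ge0 .
\]
There is a similar decomposition of any $\alpha_2$-accretive $T'\in W^*(B)$. Products of commuting positive operators are positive, and so
\begin{equation}\label{angles}
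\re(TT')\ge\cos\gamma\,(\re T)(\re T')\ge0 .
\end{equation}
Let $S'\in W^*(B)$ be given by Theorem \ref{factor} for $B$ and $\beta$. Then
\[
\ip{SS'(x+tEE'y)}{x}=\ip{SS'x}{x}+t\ip{(R^*SE)(R'^*S'E')y}{y}.
\]
The operators $R^*SE$ and $R'^*S'E'$ are $\alpha_1$-accretive and $\alpha_2$-accretive, respectively. By \eqref{angles}, the real part of the right-hand side is at least $c^2\cos\gamma\,\|x\|^2$. This gives \eqref{key}.

In setting (S), let $S'$ be given by Theorem \ref{factor} for $B^*$ and $\beta$. By density we may assume that $y$ has finite rank. Write $\xi\otimes\eta$ for the operator $\ip{\cdot}{\eta}\xi$. There are finitely many $\xi_n\in\dom(A)$ and $\eta_n\in\dom(B^*)$ such that
\[
x=\sum_n\xi_n\otimes\eta_n,\qquad EyE'=\sum_nA^\varepsilon\xi_n\otimes(B^*)^\varepsilon\eta_n .
\]
Let $K_1$ and $K_2$ be the spans of the $\xi_n$ and of the $\eta_n$, with orthogonal projections $P_1$ and $P_2$. Let $S_1$ and $Z_1$ be the compressions of $S$ and $tSA^\varepsilon$ to $K_1$. Let $S_2$ and $Z_2$ be the adjoints of the compressions of $S'$ and $S'(B^*)^\varepsilon$ to $K_2$. Then
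\[
P_1S(x+tEyE')S'^*P_2=S_1xS_2+Z_1xZ_2,
\]
and \eqref{key} follows from Lemma \ref{matrix}.
\end{proof}

\subsection{Closedness of the sum}
We can now prove our main result. For $r=1$ its hypothesis is \eqref{mainp}, which is \eqref{main} in setting (H). By Lemma \ref{powers}, smaller values of $r$ can only weaken the hypothesis.

\begin{theorem}\label{sum}
In setting {\rm(H)} or {\rm(S)}, assume that $\omega(A)+\omega(B)<\pi$ and that
\begin{equation}\label{hyp}
\theta(A^r)+\theta(B^r)<\gamma_p
\end{equation}
for some $r\in(0,1]$. Then the following hold.
\begin{enumerate}[\rm(a)]
\item The closure of $\bA\bB$ is sectorial of angle at most $\omega(A)+\omega(B)$.
\item There is a constant $C$ such that
\[
\|\bA x\|+t\|\bB x\|\le C\|\bA x+t\bB x\|,\qquad x\in\dom(\bA)\cap\dom(\bB),\ t>0 .
\]
In particular, $(\bA,\bB)$ is regular and $\bA+\bB$ is closed.
\end{enumerate}
\end{theorem}

\begin{proof}
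(a) Take $\phi>\omega(A)$ and $\psi>\omega(B)$ with $\phi+\psi<\pi$. Take $\alpha>\theta(A^r)$ and $\beta>\theta(B^r)$ with $\alpha+\beta<\gamma_p$, and let $\varepsilon$ and $C$ be given by Proposition \ref{small}. For $h\in H^\infty(\Sigma_\phi)$ and $k\in H^\infty(\Sigma_\psi)$, put
\[
F(z)=z^re^{h(z)},\qquad G(w)=w^re^{k(w)}.
\]
By Lemma \ref{perturb} there exists $\delta_0\in(0,1]$ such that, whenever $\|h\|_\infty,\|k\|_\infty\le\delta_0$, the operators $F(A)$ and $G(B)$ are sectorial with $\theta(F(A))\le\alpha$ and $\theta(G(B))\le\beta$. In setting (H) they doubly commute.

We apply Proposition \ref{small} to $F(A)$ and $G(B)$. By the composition rule \cite[Theorem 2.4.2]{Ha}, the operators in \eqref{key} are then
\[
R\odot R'=\frac1{(1+F)(1+G)}(\bA,\bB),\qquad
E\odot E'=\frac{F^\varepsilon G^\varepsilon}{(1+F)(1+G)}(\bA,\bB).
\]
Let $f=(1+tF^\varepsilon G^\varepsilon)^{-1}$ and $x\in\Core$. Putting $y=\big((1+F)(1+G)f\big)(\bA,\bB)x$ in \eqref{key}, we obtain
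\[
\|f(\bA,\bB)x\|\le C\|x\| .
\]
These functions $f$ are precisely the functions \eqref{family} with $\eta=r\varepsilon$ and $\delta=\varepsilon\delta_0$. By Theorem \ref{abstract}, $\overline{\bA\bB}$ is sectorial of angle at most $\phi+\psi$. Since $\phi$ and $\psi$ were arbitrary, (a) follows.

(b) By \eqref{inverse}, the operators $A^{-1}$ and $B$ satisfy the same assumptions. So the closure $T$ of $\bB\bA^{-1}$ is sectorial. If $x\in\dom(\bA)\cap\dom(\bB)$, then $\bA x\in\dom(T)$ and $T\bA x=\bB x$. Hence
\[
\|\bA x\|\le M(T)\|(1+tT)\bA x\|=M(T)\|\bA x+t\bB x\|,
\]
and (b) follows from the triangle inequality.
\end{proof}

\begin{remark}
In setting (S) the conclusions are unaffected when $A$ or $B$ is replaced by a similar operator. If $A$ has bounded imaginary powers, then $A^{1/2}$ is similar to an accretive operator \cite{McI}, \cite{LM}. After that similarity $\theta(A^{1/2})=0$, so for $p=2$ Theorem \ref{sum} contains the case of Theorem \ref{DV} in which the operators act in different variables.

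For closedness of the sum under \eqref{mainp}, our standing assumptions of injectivity and dense range can be dropped. It suffices to pass to $1+A$ and $1+B$, since $M(1+A)\le M(A)$.
\end{remark}

\begin{corollary}\label{Sylvester}
Let $A$ and $B$ be sectorial operators on $H$ and $K$, one of them invertible, and let $1<p<\infty$. Assume that $\omega(A)+\omega(B)<\pi$ and that \eqref{mainp} holds. Then for each $Z\in\Sch_p(K,H)$ the equation $AY+\overline{YB}=Z$ has a unique solution such that $Y$, $AY$ and $\overline{YB}$ belong to $\Sch_p(K,H)$.
\end{corollary}

\begin{proof}
The operator $L_A+R_B$ is closed by Theorem \ref{sum}, and its closure is invertible by \cite{DPG}.
\end{proof}

For the Lyapunov equation, where $B=A^*$, the condition \eqref{mainp} becomes $M(A)<\sec(\gamma_p/2)$. In the Hilbert--Schmidt case this says that $M(A)<\sqrt2$.

\section{Optimality and converse results}

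\subsection{The critical case}
On $L^2(\T)$, with the orthonormal basis $e_k(z)=z^k$, let $N$ be the self-adjoint operator given by $Ne_k=2^ke_k$. Let $\Lambda_g$ denote multiplication by $g\in L^\infty(\T)$, and put
\[
J=\Lambda_\sigma,\qquad\sigma(e^{it})=1-t/\pi\quad(0<t<2\pi).
\]
This combination of a lacunary diagonal operator with a Hilbert matrix comes from the example of McIntosh and Yagi \cite{MY}. The test functions used below come from the theory of Toeplitz operators with discontinuous symbols \cite{GKr}.

\begin{theorem}\label{sharp}
Let $1<p<\infty$ and $\alpha,\beta\in[0,\pi/2)$, with $\alpha+\beta=\gamma_p$. There exist sectorial operators $A$ and $B$ on $L^2(\T)$ such that
\[
\omega(A)\le\theta(A)=\alpha,\qquad\omega(B)\le\theta(B)=\beta,
\]
and $L_A+R_B$ is not closed on $\Sch_p$.
\end{theorem}

\begin{proof}
Let
\begin{equation}\label{pair}
A=e^{-i\alpha J}N,\qquad B=e^{i\beta J}N .
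\end{equation}
Since $\|\cos\alpha\,e^{i\alpha J}-1\|\le\sin\alpha$, Lemma \ref{model} shows that $\omega(A)$ and $\theta(A)$ are at most $\alpha$. Similarly $\omega(B)$ and $\theta(B)$ are at most $\beta$. Once we know that the sum is not closed, the equalities $\theta(A)=\alpha$ and $\theta(B)=\beta$ will follow from Theorem \ref{sum}.

It suffices to show that $(L_A,R_B)$ is not regular. Indeed, if the sum is closed, then the closed graph theorem gives
\[
\|R_BY\|_p\le C\big(\|L_AY+R_BY\|_p+\|Y\|_p\big)
\]
on its domain. The unitary operator $U=\Lambda_{e_1}$ satisfies $AU=2UA$ and $BU=2UB$. Replacing $Y$ by $U^kYU^{-k}$ and letting $k\to\infty$ removes the term $\|Y\|_p$.

Assume first that $p\ge2$, so that $\alpha+\beta=\pi/p$. Let $0<c<1/p$, and put
\[
f(z)=(1-z)^{-c},\qquad f_1(z)=f(z/2).
\]
On $\T$ we have $f=e^{i\pi c\sigma}\bar f$ and $|f_1|\le2$. Let $g_0=\bar f-f_1$ and $g_1=\bar f_1-f$. Then $\hat g_1(k)=2^k\hat g_0(k)$ for all $k$, and
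\[
\|g_1+e^{i\pi\sigma/p}g_0\|_{L^p}\le\pi(1/p-c)\|f\|_{L^p}+4,\qquad\|g_0\|_{L^p}\ge\|f\|_{L^p}-2 .
\]
Moreover $\|f\|_{L^p}\to\infty$ as $c\to1/p$. Given $\delta>0$, we may therefore choose $c$, and then a Fej\'er mean $g$ of $g_0$, such that
\begin{equation}\label{null}
\|\tilde g\|_{L^p}<\delta\|g\|_{L^p},\qquad\text{where }\tilde g=Ng+e^{i\pi\sigma/p}g .
\end{equation}

Let $P_n$ be the orthogonal projection onto the span of $e_1,\dots,e_n$, and let
\[
Y_n=\Lambda_gN^{-1}P_ne^{-i\beta J}.
\]
Since $g$ is a trigonometric polynomial, $Y_n\in\dom(L_A)\cap\dom(R_B)$. We have $R_BY_n=\Lambda_gP_n$ and
\begin{align*}
e^{i\alpha J}(L_AY_n+R_BY_n)e^{i\beta J}
&=\Lambda_{Ng}P_n+e^{i\alpha J}\Lambda_gP_ne^{i\beta J}\\
&=\Lambda_{\tilde g}P_n+e^{i\alpha J}\Lambda_g[P_n,e^{i\beta J}].
\end{align*}
For any $u\in L^\infty(\T)$,
\[
\|[P_n,\Lambda_u]\|_2^2=2\sum_k\min(|k|,n)|\hat u(k)|^2=o(n).
\]
The commutators are uniformly bounded and $p\ge2$, so $\|[P_n,\Lambda_u]\|_p^p=o(n)$. On the other hand, Szeg\H{o}'s limit theorem \cite[Chapter 5]{GS} gives
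\[
n^{-1}\|\Lambda_uP_n\|_p^p=n^{-1}\tr\big((P_n\Lambda_{|u|^2}P_n)^{p/2}\big)\to\|u\|_{L^p}^p .
\]
By \eqref{null}, $\|L_AY_n+R_BY_n\|_p<\delta\|R_BY_n\|_p$ for large $n$. So the pair is not regular.

Now let $p<2$, and let $p'$ be the conjugate index. Then $\gamma_{p'}=\gamma_p$, so $(L_A,R_B)$ is not regular on $\Sch_{p'}$. In the duality given by $\tr(YZ)$, the adjoints of $L_A$ and $R_B$ are $R_A$ and $L_B$. By property (d) of Section \ref{joint}, $(L_B,R_A)$ is not regular on $\Sch_p$. As before, its sum is not closed. It remains only to interchange the names of the two operators, and of $\alpha$ and $\beta$.
\end{proof}

When $\alpha=\beta$, the operator $B$ in \eqref{pair} is unitarily equivalent to $A^*$. Hence the bound $\sec(\gamma_p/2)$ for the Lyapunov operator $L_A+R_{A^*}$ is also best possible.

\subsection{A converse for individual operators}
For a sectorial operator $A$ on $H$, put
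\[
m(A):=\inf\big\{M(VAV^{-1}):\text{$V\in\Lin(H)$ invertible}\big\}.
\]
The next theorem shows that this single number determines how large $M(B)$ may be if regularity is to be guaranteed.

\begin{theorem}\label{converse}
Let $A$ be a sectorial operator on $H$ with $\omega(A)\le\pi/2$, and let $1\le\mu<\infty$. The following are equivalent.
\begin{enumerate}[\rm(i)]
\item The pair $(L_A,R_B)$ is regular on $\Sch_2(K,H)$ for every Hilbert space $K$ and every sectorial operator $B$ on $K$ with $\omega(B)<\pi/2$ and $M(B)\le\mu$.
\item $m(A)^{-2}+\mu^{-2}>1$.
\end{enumerate}
In particular, $(L_A,R_B)$ is regular on $\Sch_2$ for all $B$ with $\omega(B)<\pi/2$ if and only if $m(A)=1$.
\end{theorem}

\begin{proof}
If (ii) holds, then (i) follows by applying Theorem \ref{sum} to a suitable operator $VAV^{-1}$.

Assume that (ii) fails, so that $m:=m(A)>1$. Fix $\rho\in(1,m)$ and $\delta\in(0,1)$. The set $\mathcal G=\{G\in\Lin(H):\delta\le G\le1\}$ is convex, and compact in the weak operator topology. For $t>0$ and $\xi\in H$, consider the continuous affine function
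\[
\ell_{t,\xi}(G)=\ip{G(1+tA)^{-1}\xi}{(1+tA)^{-1}\xi}-\rho^2\ip{G\xi}{\xi}.
\]
Since $M(G^{1/2}AG^{-1/2})>\rho$, at each $G\in\mathcal G$ one of these functions is strictly positive. By compactness, finitely many of them suffice. By separation in a finite-dimensional space, some convex combination of those is strictly positive throughout $\mathcal G$. Absorbing the coefficients into the vectors, we obtain $t_1,\dots,t_n>0$ and $\xi_1,\dots,\xi_n\in H$ such that $\sum_j\ell_{t_j,\xi_j}>0$ on $\mathcal G$.

Let $x,u:\C^n\to H$ be the operators with columns $\xi_j$ and $(1+t_jA)^{-1}\xi_j$, respectively, and let $D=uu^*-\rho^2xx^*$. Then $\tr(GD)>0$ for all $G\in\mathcal G$; in particular $u\ne0$. Let $D_+$ and $D_-$ be the positive and negative parts of $D$. Taking $G=\delta$ on the range of $D_+$, and $G=1$ on its orthogonal complement, we find that
\[
\tr D_-\le\delta\tr D_+\le\delta\|u\|_2^2 .
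\]
Moreover $\rho^2xx^*\le uu^*+D_-$. By Douglas's factorisation lemma there are contractions $W_0:\C^n\to\C^n$ and $W_1:\C^n\to H$ such that $\rho x=uW_0+D_-^{1/2}W_1$. Put $W=W_0/m$. Then $\|W\|\le1/m$ and
\[
\|x-uW\|_2\le\big(\delta^{1/2}+\rho^{-1}-m^{-1}\big)\|u\|_2 .
\]

Let $T$ be the diagonal matrix with entries $t_j$, and put
\[
B_0=T^{-1}(1-W),\qquad Y=uT .
\]
Then $AY=x-u$ and $YB_0=u-uW$. Consequently
\begin{equation}\label{witness}
\frac{\|AY+YB_0\|_2}{\|YB_0\|_2}\le\frac{\delta^{1/2}+\rho^{-1}-m^{-1}}{1-m^{-1}} .
\end{equation}
Carry out this construction along sequences $\delta\to0$ and $\rho\to m$, and let $B$ be the orthogonal direct sum of the resulting matrices $B_0$. By \eqref{witness}, $(L_A,R_B)$ is not regular.

Finally, $B^{-1}$ is the direct sum of the matrices $(1-W)^{-1}T$, so it has the form considered in Lemma \ref{model}, with $\sin\alpha=1/m$. By that lemma and \eqref{inverse}, $B$ is sectorial, $\omega(B)<\pi/2$, and
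\[
M(B)\le(1-m^{-2})^{-1/2}\le\mu .
\]
Thus (i) fails.
\end{proof}

If $A$ is invertible, then regularity in Theorem \ref{converse} is the same as closedness of the sum. Theorems \ref{sum} and \ref{sharp} show that $m(e^{-i\alpha J}N)=\sec\alpha$ for $0<\alpha<\pi/2$. So $m(A)$ takes every value in $[1,\infty)$. These operators do not have bounded imaginary powers, since otherwise they would be similar to accretive operators \cite{LM}.

\subsection{Operators which merely commute}
Double commutation cannot be omitted from Theorem \ref{sum}. The obstruction already occurs for functions of one operator, which is the setting of \cite{BGT}. The following argument is a functional calculus form of the multiplier examples going back to \cite{BC}.

\begin{proposition}\label{commuting}
Let $A$ be a sectorial operator on $X$, let $\omega(A)<\phi<\pi/2$, and assume that $h(A)$ is unbounded for some $h\in H^\infty(\Sigma_\phi)$. For each $\delta>0$ there is a sectorial operator $B$ commuting with $A$ such that $\omega(B)<\pi/2$, $M(B)\le M(A)+\delta$, and $(A,B)$ is not regular.
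\end{proposition}

\begin{proof}
For small $s>0$ let
\[
F(z)=z\,\frac{1-sh(z)}{1+sh(z)},\qquad B=F(A).
\]
Then $F(z)=ze^{k(z)}$ with $\|k\|_\infty=O(s)$. By Lemma \ref{perturb}, $B$ is sectorial and satisfies the two estimates if $s$ is small enough. Let $x\in\Core$ and $y=(z+F)^{-1}(A)x$. Then
\[
Ay+By=x,\qquad Ay=\tfrac12\big(x+sh(A)x\big).
\]
So regularity of $(A,B)$ would imply that $h(A)$ is bounded.
\end{proof}

\begin{example}\label{MY}
The following variant of the operator of McIntosh and Yagi \cite{MY} separates the two situations. For $0<\delta<1$, let
\[
A_\delta=\begin{pmatrix}1&\delta J\\0&1\end{pmatrix}\begin{pmatrix}N&0\\0&N\end{pmatrix}
\quad\text{on }L^2(\T)\oplus L^2(\T).
\]
By Lemma \ref{model}, $\omega(A_\delta)$ and $\theta(A_\delta)$ are at most $\arcsin\delta$. These operators are all similar to each other, as one sees by rescaling the first summand. Hence $\omega(A_\delta)=0$ and $m(A_\delta)=1$.

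Suppose that $A_\delta$ has a bounded $H^\infty$-calculus. By the Cauchy integral and the convergence lemma \cite[Section 5.1]{Ha}, the upper right corner of $h(A_\delta)$ then has the matrix entries
\[
\delta\,\hat\sigma(j-k)\,2^k\,\frac{h(2^j)-h(2^k)}{2^j-2^k},\qquad j\ne k,
\]
and zero diagonal, where $\hat\sigma(n)=1/(i\pi n)$. Take $h(z)=z^{i\pi/\log2}$, so that $h(2^k)=(-1)^k$. After multiplying the $k$th column by $(-1)^k$, we obtain a non-zero multiple of the Laurent matrix with coefficients
\[
\frac1{n(2^n-1)}\quad(\text{$n$ odd}),\qquad0\quad(\text{$n$ even}).
\]
These coefficients are non-negative, and their sum over $n<0$ diverges. So the matrix is unbounded, which is a contradiction.

Thus $A_\delta$ has no bounded $H^\infty$-calculus, and its imaginary powers are not all bounded. Nevertheless, by Theorem \ref{converse}, it forms a regular pair with every sectorial operator of angle less than $\pi/2$ acting in a second variable. On the other hand, Proposition \ref{commuting} provides commuting pairs $(A_\delta,B)$ which are not regular, although both $M(A_\delta)$ and $M(B)$ are arbitrarily close to $1$.
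\end{example}

\begin{thebibliography}{99}

\bibitem{AMN}
P. Auscher, A. McIntosh and A. Nahmod, \emph{Holomorphic functional calculi of operators, quadratic estimates and interpolation}, Indiana Univ. Math. J. 46 (1997), 375--403.

\bibitem{BC}
J.-B. Baillon and Ph. Cl\'ement, \emph{Examples of unbounded imaginary powers of operators}, J. Funct. Anal. 100 (1991), 419--434.

\bibitem{BJ}
C.S. Ballantine and C.R. Johnson, \emph{Accretive matrix products}, Linear and Multilinear Algebra 3 (1975), 169--185.

\bibitem{BGKT}
C. Batty, A. Gomilko, D. Kobos and Yu.\ Tomilov, \emph{Analytic Besov functional calculus for several commuting operators}, J. Spectr. Theory 14 (2024), 513--556.

\bibitem{BGT}
C. Batty, A. Gomilko and Yu.\ Tomilov, \emph{Product formulas in functional calculi for sectorial operators}, Math. Z. 279 (2015), 479--507.

\bibitem{DPG}
G. Da Prato and P. Grisvard, \emph{Sommes d'op\'erateurs lin\'eaires et \'equations diff\'erentielles op\'erationnelles}, J. Math. Pures Appl. 54 (1975), 305--387.

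\bibitem{DV}
G. Dore and A. Venni, \emph{On the closedness of the sum of two closed operators}, Math. Z. 196 (1987), 189--201.

\bibitem{GK}
I.C. Gohberg and M.G. Krein, \emph{Theory and Applications of Volterra Operators in Hilbert Space}. Amer. Math. Soc., Providence, RI, 1970.

\bibitem{GKr}
I. Gohberg and N. Krupnik, \emph{One-Dimensional Linear Singular Integral Equations, I, II}. Birkh\"auser, Basel, 1992.

\bibitem{GS}
U. Grenander and G. Szeg\H{o}, \emph{Toeplitz Forms and Their Applications}. University of California Press, Berkeley, 1958.

\bibitem{Ha}
M. Haase, \emph{The Functional Calculus for Sectorial Operators}. Operator Theory: Advances and Applications \textbf{169}, Birkh\"auser, Basel,  2006.

\bibitem{HS}
H. Helson and G. Szeg\H{o}, \emph{A problem in prediction theory}, Ann. Mat. Pura Appl. 51 (1960), 107--138.

\bibitem{JLX}
M. Junge, C. Le Merdy and Q. Xu, \emph{$H^\infty$ functional calculus and square functions on noncommutative $L^p$-spaces}, Ast\'erisque 305 (2006).

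\bibitem{KW}
N.J. Kalton and L. Weis, \emph{The $H^\infty$-calculus and sums of closed operators}, Math. Ann. 321 (2001), 319--345.

\bibitem{LLL}
F. Lancien, G. Lancien and C. Le Merdy, \emph{A joint functional calculus for sectorial operators with commuting resolvents}, Proc. London Math. Soc. 77 (1998), 387--414.

\bibitem{LM}
C. Le Merdy, \emph{The similarity problem for bounded analytic semigroups on Hilbert space}, Semigroup Forum 56 (1998), 205--224.

\bibitem{McI}
A. McIntosh, \emph{Operators which have an $H_\infty$ functional calculus}, Proc. Centre Math. Anal. Austral. Nat. Univ. 14 (1986), 210--231.

\bibitem{MY}
A. McIntosh and A. Yagi, \emph{Operators of type $\omega$ without a bounded $H_\infty$ functional calculus}, Proc. Centre Math. Anal. Austral. Nat. Univ. 24 (1990), 159--172.

\bibitem{PS}
J. Pr\"uss and H. Sohr, \emph{On operators with bounded imaginary powers in Banach spaces}, Math. Z. 203 (1990), 429--452.

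\bibitem{Wi}
J.C. Willems, \emph{Least squares stationary optimal control and the algebraic Riccati equation}, IEEE Trans. Automat. Control 16 (1971), 621--634.

\end{thebibliography}
\end{document}
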